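\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\F}{\mathbb F}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\Gr}{\operatorname{Gr}}
\newcommand{\DR}{\operatorname{DR}}
\newcommand{\Mod}{\operatorname{Mod}}
\newcommand{\sgn}{\mathrm{sgn}}

\begin{document}

\title[Cohomology of $B_n$ with coefficients in symmetric powers]{The cohomology of the braid groups $B_n$ and of their congruence subgroups with coefficients in symmetric powers of a geometric representation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $M_k$ be the $k$-th symmetric power of the first integral cohomology of an affine hyperelliptic curve $y^2=f(z)$ of genus $g$, where $\deg f=n$. We compute $H^1(B_n;M_k)$ for all $n\ge3$ and all $k$, extending a theorem of Callegaro, Cohen and Salvetti for $n=3$. For $n\ge5$ and $k\ge2$ we do the same for every principal congruence subgroup of $B_n$.

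We also prove that $H^d(B_n;M_k)$ is finite for all $k\ge1$ and $d<g$. When $k>d$ this holds for every subgroup of finite index, and in that generality the bound $d<g$ is optimal.
\end{abstract}

\maketitle

\section{Introduction}

The braid group $B_n$ acts by monodromy on the first cohomology of the curve $y^2=f(z)$, where $f$ has $n$ distinct roots. This paper studies the cohomology of $B_n$ with coefficients in the symmetric powers $M_k$ of that lattice. Throughout, $g=\lfloor (n-1)/2\rfloor$ denotes the genus of the curve.

For $n=3$ the action factors through $SL_2(\Z)$, and the rational cohomology is given by the Eichler--Shimura isomorphism. Callegaro, Cohen and Salvetti \cite{CCS1} computed the integral cohomology in this case and described its torsion by divided power algebras. They treated the principal congruence subgroups of $B_3$ in \cite{CCS2}. The extension to all $n$ is proposed in \cite{CCS1} and \cite{CS}, and over the reals it was asked for earlier by Cohen and Pakianathan \cite{CP}.

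For general $n$, the case $k=1$ was studied rationally by Chen \cite{Chen} and integrally by Callegaro and Salvetti \cite{CS}. The stable rational homology, which vanishes for symmetric powers, was computed by Bergstr\"om, Diaconu, Petersen and Westerland \cite{BDPW}. Miller, Patzt, Petersen and Randal-Williams \cite[\S1.1.4]{MPPR} proved a stable range that is uniform in the coefficients. Their theorem covers all irreducible symplectic representations. For symmetric powers it gives the range $d<(n-2)/17$, which is the best bound independent of $k$ that we know of. They also indicate the non-uniform range $d<n-k-1$.

There are two main new results. The first is a closed formula for the integral group $H^1(B_n;M_k)$, for all $n$ and $k$ and at all primes, together with its analogue for congruence subgroups. The second is that the rational cohomology vanishes in all degrees $d<g$, for every $k\geq1$. Thus for symmetric powers the slope $1/17$ is replaced by $1/2$. If $k>d$, the vanishing persists on every subgroup of finite index, congruence or not. Suitable congruence subgroups always have non-zero rational cohomology in degree $g$, so this last statement cannot be improved. We do not obtain the full integral cohomology in degrees $d\ge2$; Section \ref{s:last} says what remains open.

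Several ideas come from elsewhere. The passage from torsion in $H^1$ to invariants modulo $p^r$ is that of \cite{CCS1}, and Lemma \ref{l:level} and Proposition \ref{p:frob} adapt theorems of Steinberg \cite{St} on linear groups. The symplectic invariants modulo $p$ are due to Carlisle and Kropholler. The vanishing theorem uses the method of Nori's connectivity theorem \cite{No}, with a Koszul argument close to Green's linear syzygy theorem \cite{Gr}.

The paper is organized as follows. Section \ref{s:tools} sets up the representation and the two main tools, and Section \ref{s:results} states the results. Section \ref{s:inv} computes invariants modulo prime powers. Section \ref{s:finite} proves the vanishing theorem for subgroups of finite index and shows that it is sharp. Section \ref{s:Bn} completes the proofs for $B_n$. Section \ref{s:last} contains an application to mapping class groups and some questions.

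\section{General results and main tools}\label{s:tools}

Fix $n\ge3$. Let $U$ be the variety of monic complex polynomials of degree $n$ with distinct roots; it is a $K(B_n,1)$. For $f\in U$ let $\Sigma_f$ be the affine curve $y^2=f(z)$. It has genus $g$, with one puncture if $n$ is odd and two if $n$ is even.

The lattice $L=H_1(\Sigma_f;\Z)$ has a basis of vanishing cycles $e_1,\dots,e_{n-1}$, with $\langle e_i,e_{i+1}\rangle=1$ and $\langle e_i,e_j\rangle=0$ for $|i-j|>1$. The standard generator $\sigma_i$ acts by the transvection
$$T_i(v)=v+\langle v,e_i\rangle e_i .$$
This is the reduced Burau representation at $-1$. Let $x_1,\dots,x_{n-1}$ be the dual basis of $L^*=H^1(\Sigma_f;\Z)$, and put
$$M=\Sym(L^*)=\Z[x_1,\dots,x_{n-1}]=\bigoplus_{k\ge0}M_k,\qquad \deg x_i=1.$$
For $n=3$ this is the module of \cite{CCS1}, where degrees are doubled. The \emph{principal congruence subgroup} $B_n[m]$ is the kernel of the action on $L/mL$. In particular $B_n[2]$ is the pure braid group.

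Write $\partial_i=\partial/\partial x_i$ and $\ell_i=\langle\,\cdot\,,e_i\rangle=x_{i-1}-x_{i+1}$, where $x_0=x_n=0$. The form $\ell_i$ is non-zero modulo every prime, and $\partial_i\ell_i=0$. Taylor's formula therefore gives
\begin{equation}\label{e:exp}
P\circ T_i^m=\exp(m\ell_i\partial_i)P\qquad(P\in M).
\end{equation}

The first tool reduces the torsion of $H^1$ to invariant theory.

\begin{lem}\label{l:tors}
Let $\Gamma\subset B_n$ have finite index and let $k\ge1$. Then $H^0(\Gamma;M_k\otimes\Q)=0$, and the torsion subgroup of $H^1(\Gamma;M_k)$ is isomorphic to $(M_k\otimes\Q/\Z)^\Gamma$.
\end{lem}

\begin{proof}
For some $m\geq 1$ the group $\Gamma$ contains all the $\sigma_i^m$. Taking logarithms in \eqref{e:exp}, we see that a rational invariant is killed by every $\partial_i$, so it is constant. Since $\Gamma$ has a finite classifying space, its cohomology with coefficients in $M_k$ is finitely generated and commutes with $\otimes\,\Q$. The second claim now follows from the long exact sequence of $0\to M_k\to M_k\otimes\Q\to M_k\otimes\Q/\Z\to0$.
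\end{proof}

The second tool is mixed Hodge theory with coefficients. Let $S$ be a smooth quasi-projective complex variety, and let $\overline S$ be a smooth projective compactification whose boundary $D$ has normal crossings. Let $\mathbb V$ be an admissible graded-polarizable variation of rational mixed Hodge structure on $S$ with unipotent local monodromy. Let $\overline{\mathcal V}$ be the canonical extension of its flat bundle. The logarithmic de Rham complex $\DR=\overline{\mathcal V}\otimes\Omega^\bullet_{\overline S}(\log D)$ computes $H^*(S;\mathbb V_\C)$. It is filtered by the subcomplexes $F^p\DR=F^{p-\bullet}\overline{\mathcal V}\otimes\Omega^\bullet_{\overline S}(\log D)$.

\begin{thm}[see \cite{Sa}, {\cite[Ch.~14]{PS}}]\label{t:hodge}
If $\mathbb V$ has weights $\ge w$, then $H^d(S;\mathbb V)$ carries a mixed Hodge structure with weights $\ge w+d$. Its Hodge filtration is induced by $F^\bullet\DR$, and
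$$\Gr_F^pH^d(S;\mathbb V_\C)=\mathbb H^d(\overline S,\Gr^p_F\DR).$$
\end{thm}

The first cohomology of a family of smooth projective curves, punctured along disjoint sections, is an admissible variation with weights $1$ and $2$. Its $k$-th symmetric power is admissible with weights $\ge k$.

The following criterion is Nori's argument \cite{No}. Its hypothesis does not involve the boundary.

\begin{cor}\label{c:nori}
Let $\mathbb V$ have weights $\ge w$ and let $d<w$. Suppose that for every $p>d$ the complex $\Gr^p_F\DR|_S$ is exact in all degrees $\le d$. Then $H^d(S;\mathbb V)=0$.
\end{cor}

\begin{proof}
Restricting from $\overline S$ to $S$ shows that $F^{d+1}H^d(S;\mathbb V_\C)$ lies in the image of $\mathbb H^d(S,F^{d+1}\DR|_S)$. This group is zero, because $F^{d+1}\DR|_S$ has a finite filtration whose quotients are exact in degrees $\le d$. So every Hodge type $(p,q)$ occurring in $H^d$ has $p\le d$, and by conjugation $q\le d$. On the other hand $p+q\ge w+d>2d$. Hence no type occurs.
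\end{proof}

\section{Main results}\label{s:results}

For each prime $p$ define integers $h_p(k)$ by a series $\mathcal H_p(t)=\sum_{k\ge0}h_p(k)t^k$, as follows. For $p=2$ put
$$\mathcal H_2(t)=\prod_{i=2}^{n}\frac1{1-t^i}.$$
For $p$ odd and $n=2g+1$ put
\begin{equation}\label{e:CK}
\mathcal H_p(t)=\frac{\prod_{i=1}^{g-1}\bigl(1-t^{p^{2g}+p^i}\bigr)}{\prod_{i=1}^{2g-1}\bigl(1-t^{p^i+1}\bigr)\ \prod_{i=g}^{2g-1}\bigl(1-t^{p^{2g}-p^i}\bigr)} .
\end{equation}
For $p$ odd and $n=2g+2$, let $\mathcal H_p(t)$ be the right side of \eqref{e:CK} divided by $1-t^{p^{2g}}$. We set $h_p(x)=0$ if $x$ is not an integer.

For $k=0$ one has $H^0(B_n;\Z)=H^1(B_n;\Z)=\Z$, so we assume $k\ge1$.

\begin{thm}\label{t:H1}
For all $n\ge3$ and $k\ge1$ we have $H^0(B_n;M_k)=0$ and
$$H^1(B_n;M_k)\ \cong\ \Z^{\rho_k}\oplus\bigoplus_{p}\bigoplus_{r\ge1}(\Z/p^r)^{\,h_p(k/p^{r-1})-h_p(k/p^r)}.$$
Here $\rho_k=0$ if $n\ge5$, while for $n=3$ and $n=4$
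$$\sum_{k\ge1}\rho_kt^k=\frac{t^2(1+t^2-t^6+t^8)}{(1-t^4)(1-t^6)}.$$
\end{thm}

For $n=3$ this is the description of $H^1$ in \cite{CCS1}. In the notation of that paper, the $2$-torsion for general $n$ is the divided power module $\Gamma_2^+[s_2,\dots,s_n]$, with $\deg s_i=i$. As an example, for $n\ge5$ and $k=1,2,3,4$ the groups are $0$, $\Z/2$, $\Z/2$ and $\Z/2\oplus\Z/12$.

The torsion is computed in Section \ref{s:inv} and the rank in Section \ref{s:Bn}.

Let $v_p$ denote the $p$-adic valuation.

\begin{thm}\label{t:level}
Let $n\ge3$, $m\ge2$ and $k\ge1$. If $p\nmid m$, the $p$-torsion of $H^1(B_n[m];M_k)$ is isomorphic to that of $H^1(B_n;M_k)$. If $p\mid m$, it is isomorphic to
$$\bigoplus_{\alpha}\Z/p^{\,v_p(m)+v_p(\gcd(\alpha_1,\dots,\alpha_{n-1}))},$$
where $x^\alpha$ runs over the monomials of degree $k$. If $n\ge5$ and $k\ge2$, the group $H^1(B_n[m];M_k)$ is finite, so these formulas determine it completely.
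\end{thm}

For $n=3$ the torsion was found in \cite{CCS2}. The formulas are proved in Section \ref{s:inv}, and finiteness is a case of the next theorem.

\begin{thm}\label{t:van}
Let $n\ge3$ and $k\ge1$.
\begin{enumerate}
\item The group $H^d(B_n;M_k)$ is finite for all $d<g$.
\item If $\Gamma\subset B_n$ is any subgroup of finite index, then $H^d(\Gamma;M_k)$ is finite for all $d<\min(g,k)$.
\item There is an $m$ such that $H^g(B_n[m];M_k)$ is infinite.
\end{enumerate}
\end{thm}

Thus, for $k\ge g$, the first degree in which some subgroup of finite index has non-zero rational cohomology is exactly $g$. Parts (2) and (3) are proved in Section \ref{s:finite}, and part (1) in Section \ref{s:Bn}.

At the prime $2$, a theorem of F.~Cohen gives further information in higher degrees. Define integers $c_{a,b}$, for $a\ge1$ and $b\ge0$, by
\begin{equation}\label{e:pbw}
\prod_{a,b}(1+u^at^b)^{c_{a,b}}=\frac{1-t}{1-t-u}.
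\end{equation}

\begin{prop}\label{p:mod2}
Let $n$ be odd and put $\beta_{d,k}=\dim H^d(B_n;M_k\otimes\F_2)$. Then $\sum_{d,k}\beta_{d,k}\,q^dt^k$ is the coefficient of $u^n$ in
$$(1-t)\prod_{a,b}\bigl(1-u^aq^{a-1}t^b\bigr)^{-c_{a,b}}.$$
For $k\ge1$ and $1\le d\le g$, the $2$-torsion of $H^d(B_n;M_k)$ has exactly $\sum_{j<d}(-1)^{d-1-j}\beta_{j,k}$ cyclic summands.
\end{prop}

The case $k=1$ is contained in \cite{CS}. The proof is at the end of Section \ref{s:Bn}.

\section{Polynomial invariants for $B_n$}\label{s:inv}

Throughout this section $p$ is a prime and $r\ge1$.

\begin{lem}\label{l:level}
Let $p\mid m$. For $P\in M/p^r$ the following are equivalent:
\begin{itemize}
\item[a)] $P$ is fixed by $T_1^m,\dots,T_{n-1}^m$;
\item[b)] $m\,\partial_iP=0$ for all $i$;
\item[c)] $P$ is fixed by every automorphism of $L$ congruent to $1$ modulo $m$.
\end{itemize}
\end{lem}

\begin{proof}
Clearly c) implies a).

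Assume a). By \eqref{e:exp}, composition with $T_i^m$ minus the identity is the operator $A\circ m\ell_i\partial_i$, where
$$A=\sum_{j\ge0}\frac{m^j}{j+1}\cdot\frac{\ell_i^j\partial_i^j}{j!}.$$
The operators $\partial_i^j/j!$ preserve $M$, and $v_p(j+1)\le j$. So $A$ preserves each $M_k\otimes\Z_{(p)}$. It is unipotent there, hence invertible; this is true also for $p=2$. We conclude that $m\ell_i\partial_iP=0$. Since $\ell_i$ is not a zero divisor in $M/p^r$, we get b).

Assume b). For an integral matrix $B$ we have
$$P(x+mBx)-P(x)=\sum_{\alpha\ne0}(Bx)^\alpha\,\frac{m^{|\alpha|}\partial^\alpha}{\alpha!}P .$$
Given $\alpha\neq0$, choose $i$ with $\alpha_i>0$, and let $\alpha'$ be obtained from $\alpha$ by lowering $\alpha_i$ by one. Then
$$\frac{m^{|\alpha|}\partial^\alpha}{\alpha!}=\frac{m^{|\alpha|-1}}{\alpha_i}\cdot\frac{\partial^{\alpha'}}{\alpha'!}\cdot m\partial_i .$$
The first factor is $p$-integral, because $v_p(\alpha_i)\le|\alpha|-1$. So every term of the sum vanishes, which gives c).
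\end{proof}

\begin{prop}\label{p:frob}
Let $G\subset GL(L)$ be a group containing $T_1,\dots,T_{n-1}$, and let $R=(M/p)^G$. Reduction modulo $p$ gives an exact sequence
$$0\to(M/p^{r-1})^G\xrightarrow{\ p\ }(M/p^r)^G\to\{Q^{p^{r-1}}:Q\in R\}\to0 .$$
For $k\ge1$, the group $(M_k\otimes\Q_p/\Z_p)^G$ is finite and has exactly $\dim R_{k/p^{r-1}}$ cyclic summands of order at least $p^r$.
\end{prop}

\begin{proof}
The kernel of the reduction is as stated. Let $P\in(M/p^r)^G$. By Lemma \ref{l:level} with $m=p$, every $\partial_iP$ is divisible by $p^{r-1}$. So a monomial that occurs in $P$ with a unit coefficient has all its exponents divisible by $p^{r-1}$. Hence $P\equiv Q^{p^{r-1}}$ modulo $p$ for some $Q\in M/p$. The Frobenius map of $M/p$ is injective and equivariant, so $Q\in R$.

Conversely, the $p^{r-1}$-th power of a polynomial modulo $p^r$ depends only on the polynomial modulo $p$. So if $\widetilde Q$ lifts $Q\in R$, then $\widetilde Q^{p^{r-1}}$ is invariant modulo $p^r$. This proves exactness.

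The elements of $(M_k\otimes\Q_p/\Z_p)^G$ killed by $p^r$ form the group $(M_k/p^r)^G$. The exact sequence shows that its order is $p^{\dim R_{k/p^{r-1}}}$ times that of $(M_k/p^{r-1})^G$. The exponent is zero for large $r$, and the last claim follows.
\end{proof}

It remains to identify $R$ when $G$ is the image of $B_n$. We use three known results.

\begin{itemize}
\item[(i)] Let a finite group act faithfully on a vector space of dimension $s$. If $s$ algebraically independent homogeneous invariants have degrees whose product is the order of the group, they generate the ring of invariants \cite{Ke}.
\item[(ii)] The image of $B_{2g+1}$ in $Sp_{2g}(\Z)$ contains the principal congruence subgroup of level $2$ (A'Campo \cite{AC}). Hence it maps onto $Sp_{2g}(\F_p)$ for odd $p$.
\item[(iii)] The ring of polynomial invariants of $Sp_{2g}(\F_p)$ is a complete intersection. Its generators have degrees $p^i+1$ for $1\le i\le2g-1$ and $p^{2g}-p^i$ for $g\le i\le2g-1$. Its relations have degrees $p^{2g}+p^i$ for $1\le i\le g-1$ (Carlisle and Kropholler; see \cite[\S8.3]{Be}).
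\end{itemize}

\begin{prop}\label{p:rings}
The Hilbert series of $(M/p)^{B_n}$ is $\mathcal H_p(t)$.
\end{prop}

\begin{proof}
Let $p=2$. Sending $e_i$ to the sum of the $i$-th and $(i+1)$-st basis vectors identifies $L/2L$ with the hyperplane of $\F_2^n$ on which the coordinates add up to zero. The generator $\sigma_i$ acts as the transposition $(i,i+1)$. This action of the symmetric group is faithful, since $n\ge3$. On the hyperplane, the elementary symmetric functions $s_2,\dots,s_n$ have no common zero over $\overline\F_2$ except the origin. So they are algebraically independent, and their degrees have product $n!$. By (i) the ring of invariants is $\F_2[s_2,\dots,s_n]$.

If $p$ and $n$ are odd, the claim follows from (ii) and (iii).

Let $p$ be odd and $n=2g+2$. Then $L=L'\oplus\Z v$, where $L'$ is spanned by $e_1,\dots,e_{2g}$ and $v=e_1+e_3+\dots+e_{n-1}$ spans the radical of the form. Every braid fixes $v$. So the image $G_p$ of $B_n$ modulo $p$ lies in $(L'/p)^*\rtimes Sp(L'/p)$. Here $\lambda\in(L'/p)^*$ acts by the shear $\xi\mapsto\xi+\lambda$ on the coordinate $\xi$ along $v$.

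By (ii), the subgroup $B_{n-1}$ maps onto $Sp(L'/p)$. The transvection $T_{n-1}$ does not preserve $L'/p$, so $G_p$ contains a non-trivial shear. Since $(L'/p)^*$ is an irreducible $Sp(L'/p)$-module, $G_p$ contains all shears. By (i), the invariants of the shears are generated by $(L'/p)^*$ and by $\eta=\prod_\lambda(\xi+\lambda)$, which has degree $p^{2g}$. The group $Sp(L'/p)$ fixes $\eta$. So the invariants of $G_p$ form a polynomial ring in $\eta$ over the ring in (iii).
\end{proof}

\begin{proof}[Proof of the torsion formulas in Theorems \ref{t:H1} and \ref{t:level}]
For $B_n$, combine Lemma \ref{l:tors} with Propositions \ref{p:frob} and \ref{p:rings}.

Now consider $B_n[m]$, which contains all the $\sigma_i^m$. Suppose $p\nmid m$. Modulo $p^r$ the order of $T_i$ is a power of $p$, so $T_i$ is a power of $T_i^m$. Hence $B_n[m]$ and $B_n$ have the same invariants in $M/p^r$.

Suppose $p\mid m$. By Lemma \ref{l:level}, an element $\sum a_\alpha x^\alpha$ of $M_k\otimes\Q_p/\Z_p$ is invariant if and only if $m\alpha_ia_\alpha=0$ for all $\alpha$ and $i$. This gives the stated direct sum.
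\end{proof}

\section{Cohomology of subgroups of finite index}\label{s:finite}

\subsection{A Koszul complex}

Let $E$, $E'$ and $\Omega$ be finite-dimensional complex vector spaces, with $\dim E\ge2$ and $\dim E'=g$. Call a linear map $\theta:E\to E'\otimes\Omega$ \emph{nondegenerate} if $\theta(e):E'^*\to\Omega$ is injective for every $e\ne0$. Let $\varepsilon_j$ be a basis of $E$ and put
$$K^{a,b,d}=\Sym^aE\otimes\Sym^bE'\otimes\Lambda^d\Omega .$$
The operator $\sum_j\theta(\varepsilon_j)\,\partial/\partial\varepsilon_j$ maps $K^{a,b,d}$ to $K^{a-1,b+1,d+1}$ and has square zero.

\begin{lem}\label{l:koszul}
If $\theta$ is nondegenerate, this complex is exact at $K^{a,b,d}$ whenever $a>0$ and $d<g$.
\end{lem}

\begin{proof}
We may assume $b\ge0$. Let $s=\dim E$ and let $\mathbb P$ be the projective space of lines in $E$. View $\theta$ as a section of $\mathcal O(1)\otimes E'\otimes\Omega$. Multiplication by this section makes
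$$\mathcal K^i=\mathcal O(i-d-a-s)\otimes\Sym^{b+i-d}E'\otimes\Lambda^i\Omega$$
into a bounded complex of vector bundles on $\mathbb P$.

We claim that $\mathcal K^\bullet$ is exact. Fix $e\neq0$ and a basis $y_1,\dots,y_g$ of $E'$, and write $\theta(e)=\sum y_j\otimes\omega_j$. The $\omega_j$ are linearly independent. So $\Sym E'\otimes\Lambda\Omega$, with differential $\theta(e)$, is the Koszul cochain complex of $y_1,\dots,y_g$ tensored with an exterior algebra. Its cohomology lies in the terms $\Sym^0E'\otimes\Lambda^i\Omega$ with $i\ge g$. In the fibre of $\mathcal K^\bullet$ at $[e]$, the factor $\Sym^0E'$ can occur only for $i=d-b<g$. So all fibres are exact, which proves the claim.

The spectral sequence $\mathsf E_1^{i,q}=H^q(\mathbb P,\mathcal K^i)$ therefore converges to zero. Only its rows $q=0$ and $q=s-1$ are non-zero. Serre duality identifies $H^{s-1}(\mathbb P,\mathcal O(-s-j))$ with $\Sym^jE$, in such a way that multiplication by an element of $E^*$ becomes the corresponding derivation. Hence the top row is the complex of the lemma, with $K^{a,b,d}$ in position $i=d$.

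The only differential after the first that can involve $\mathsf E_2^{d,s-1}$ goes to position $(d+s,0)$. The term there is zero, because $H^0(\mathbb P,\mathcal O(-a))=0$. So $\mathsf E_2^{d,s-1}=0$.
\end{proof}

\subsection{Vanishing below the genus}

The local system $L^*\otimes\Q$ on $U$ underlies the variation of mixed Hodge structure $H^1(\Sigma_f)$. Let $\mathcal L$ be its flat bundle, and put $E=F^1\mathcal L$ and $E'=\mathcal L/E$. The bundle $E$ consists of the forms with at most logarithmic poles at infinity:
$$E=\{\varphi(z)\,dz/y:\ \deg\varphi\le\lfloor n/2\rfloor-1\}.$$
The bundle $E'$ has rank $g$. It is dual to the subbundle of holomorphic forms
$$E_0=\{\psi(z)\,dz/y:\ \deg\psi\le g-1\}.$$
The Gauss--Manin connection induces a linear map $\theta:E\to E'\otimes\Omega^1_U$.

\begin{lem}\label{l:KS}
At every point of $U$, the map $\theta(e):E_0\to\Omega^1_U$ is injective for every non-zero $e\in E$.
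\end{lem}

\begin{proof}
Use the roots $a_1,\dots,a_n$ of $f$ as local coordinates on $U$. The derivative of $\varphi\,dz/y$ with respect to $a_i$ is
$$\omega=\frac{\varphi\,dz}{2(z-a_i)y}.$$
On the compactified curve, $\omega$ has no residues and is regular away from the point $z=a_i$. Its pairing with $\psi\,dz/y$ is a universal non-zero constant times the residue of $(\int\omega)\,\psi\,dz/y$ at that point.

Take a local parameter $\zeta$ with $z-a_i=\zeta^2$. Then $y=c\zeta+\cdots$ with $c^2=f'(a_i)$, and
$$\int\omega=-\frac{\varphi(a_i)}{c\,\zeta}+\cdots,\qquad \psi\frac{dz}{y}=\Bigl(\frac{2\psi(a_i)}{c}+\cdots\Bigr)d\zeta .$$
So, up to a non-zero constant,
$$\theta(\varphi\,dz/y)(\psi\,dz/y)=\sum_{i=1}^n\frac{\varphi(a_i)\psi(a_i)}{f'(a_i)}\,da_i .$$
If $\varphi$ and $\psi$ are non-zero, then $\varphi\psi$ is a non-zero polynomial of degree at most $n-3$. It cannot vanish at all $n$ roots.
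\end{proof}

\begin{proof}[Proof of Theorem \ref{t:van}(2)]
We must show that $H^d(\Gamma;M_k\otimes\Q)=0$. Lemma \ref{l:tors} covers $d=0$, so we may assume $g\ge2$. Restriction to a subgroup of finite index is rationally injective, so we may also assume $\Gamma\subset B_n[3]$.

Let $S\to U$ be the finite \'etale cover corresponding to $\Gamma$. It is a smooth quasi-projective variety and a $K(\Gamma,1)$. The local monodromies at infinity are quasi-unipotent and congruent to $1$ modulo $3$, hence unipotent.

The variation $\mathbb V=M_k\otimes\Q$ has weights $\ge k>d$. On $S$, the term of degree $i$ of $\Gr_F^p\DR$ is
$$\Sym^{p-i}E\otimes\Sym^{k-p+i}E'\otimes\Omega^i_S,$$
and the differential is the linear map induced by $\theta$. If $p>d$ and $i\le d$, then $p-i>0$ and $i<g$. By Lemmas \ref{l:KS} and \ref{l:koszul}, the complex is exact in degree $i$ at every point. Hence it is exact in degree $i$ as a complex of sheaves, and Corollary \ref{c:nori} applies.
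\end{proof}

\subsection{Non-vanishing in degree $g$}

We use the classical transformation law for theta series with pluriharmonic coefficients \cite[Ch.~II]{Fr}. Let $P$ be a pluriharmonic polynomial on $2\times g$ matrices, with values in a polynomial representation $\varrho$ of $GL_g$ and equivariant for $GL_g$. Let $X$ run over a coset of a lattice in the rational $2\times g$ matrices. Then
$$\sum_XP(X)\exp\bigl(2\pi i\operatorname{tr}(X\tau X^t)\bigr)$$
is a Siegel modular form of weight $\varrho\otimes\det$ for some principal congruence subgroup of $Sp_{2g}(\Z)$.

\begin{proof}[Proof of Theorem \ref{t:van}(3)]
Let the rows of $X$ be the real and imaginary parts of a vector $u\in\C^g$. The polynomial $P(X)=u^{k+g}\in\Sym^{k+g}\C^g$ is equivariant. It is pluriharmonic because it is holomorphic in $u$. Put $u_0=(1,0,\dots,0)$. For each $N\ge1$ the series
$$\Theta_N(\tau)=\sum_{u\in u_0+N\Z[i]^g}u^{k+g}\exp(2\pi i\,\bar u^t\tau u)$$
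is then a modular form of weight $\Sym^{k+g}\otimes\det$ and of some level $m$, which we take divisible by $3$.

Let $S\to U$ be the cover corresponding to $B_n[m]$. Through the period map, $\Theta_N$ defines a section of $\Sym^{k+g}E_0\otimes\det E_0$ on $S$. Choose $\overline S$ so that the period map extends to a map into a toroidal compactification of the Siegel modular variety. Modular forms extend to the latter as sections of the canonically extended bundles \cite[Ch.~V]{FC}. This is the Koecher principle for $g\ge2$, and holomorphy at the cusps for $g=1$. So our section extends to $\overline S$. We keep the names $E_0$, $E$, $E'$ for the extended bundles. On $\overline S$ the map $\theta$ takes values in $E'\otimes\Omega^1(\log D)$.

Define a map of bundles
$$\kappa:\Sym^{k+g}E_0\otimes\det E_0\longrightarrow\Sym^kE\otimes\Omega^g(\log D)$$
by
$$\kappa\bigl(e^{k+g}\otimes\psi_1\wedge\dots\wedge\psi_g\bigr)=e^k\otimes\theta(e)(\psi_1)\wedge\dots\wedge\theta(e)(\psi_g).$$
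It is well defined, since the right side is homogeneous of degree $k+g$ in $e$. Its image is killed by the differential of $\Gr_F\DR$, because the wedge product of $\theta(e)(\psi)$ with the displayed $g$-form is zero for every $\psi\in E_0$.

The complex $\Gr_F^{k+g}\DR$ vanishes in degrees below $g$, and its term of degree $g$ is the target of $\kappa$. So $\mathbb H^g(\overline S,\Gr_F^{k+g}\DR)$ is the space of sections of that term which are killed by the differential. By Theorem \ref{t:hodge}, it suffices to find $N$ such that $\kappa(\Theta_N)\ne0$.

Fix $f\in U$ and a period matrix $\tau_0$ of the compactified curve. By absolute convergence, as $N\to\infty$ the value $\Theta_N(\tau_0)$ tends to a non-zero multiple of $u_0^{k+g}$. By Lemma \ref{l:KS}, the linear map $\kappa$ at $f$ does not kill this limit. So $\kappa(\Theta_N)\neq0$ for large $N$.
\end{proof}

\section{Cohomology of $B_n$}\label{s:Bn}

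\subsection{Small symmetric powers}

To handle $k\le d$ we need the non-uniform range indicated in \cite{MPPR}. We give a direct proof. It uses a standard resolution for configuration spaces (compare \cite{Ge}).

Let $w_1,\dots,w_k\in\C$ be distinct, with $k\ge1$, and let $X=\C\setminus\{w_1,\dots,w_k\}$. Identify $\Sym^jX$ with the space of monic polynomials $f$ of degree $j$ that vanish at no $w_l$. Let $\chi$ be the rank one rational local system on this space defined by the square root of $\prod_lf(w_l)$. Let $C_n(X)\subset\Sym^nX$ be the open set of polynomials with distinct roots.

\begin{lem}\label{l:conf}
$H_c^i(C_n(X);\chi)=0$ for $i>n+1$.
\end{lem}

\begin{proof}
On $X$ the system $\chi$ is non-trivial, so $H_c^*(X;\chi)$ is concentrated in degree $1$. The pullback of $\chi$ from $\Sym^jX$ to $X^j$ is the exterior tensor power of this system. So $H^*_c(\Sym^jX;\chi)$ is concentrated in degree $j$.

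Consider the finite maps
$$\pi_j:\Sym^{n-2j}X\times X^j\to\Sym^nX,\qquad(f,b_1,\dots,b_j)\mapsto f\prod_{i}(z-b_i)^2 .$$
Let $\mathcal A^j$ be the part of $\pi_{j*}\Q$ on which the symmetric group $S_j$ acts by the sign character. Its stalk at a polynomial is the space of alternating functions on $j$-tuples of multiple roots of that polynomial.

With the alternating sum of the pullback maps as differential, $\mathcal A^\bullet$ is a complex. Each of its stalks is the augmented cochain complex of the simplex spanned by the multiple roots. Hence $\mathcal A^\bullet$ resolves the extension by zero of the constant sheaf on $C_n(X)$.

Squares do not affect $\chi$, so $\pi_j^*\chi\cong\chi\boxtimes\Q$, equivariantly for $S_j$. Therefore
$$H_c^*(\Sym^nX;\mathcal A^j\otimes\chi)=H_c^*(\Sym^{n-2j}X;\chi)\otimes\bigl(H_c^*(X;\Q)^{\otimes j}\bigr)^{\sgn}.$$
The group $H_c^*(X;\Q)$ lies in degrees $1$ and $2$, and $H^2_c$ has dimension one. A non-zero tensor in the sign part thus has at most one factor of degree $2$. So the displayed group lies in degrees at most $(n-2j)+(j+1)$. It contributes to $H^i_c(C_n(X);\chi)$ with a shift by $j$, hence only for $i\le n+1$.
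\end{proof}

\begin{prop}\label{p:small}
For $k\ge1$ and $d<n-k-1$ we have $H^d(B_n;M_k\otimes\Q)=0$.
\end{prop}

\begin{proof}
Let
$$Z=\{(f,w_1,\dots,w_k)\in U\times\C^k:\ f(w_l)\ne0\text{ for all }l\},$$
a complex manifold of dimension $n+k$. Let $\chi$ be the local system on $Z$ defined by the square root of $\prod_lf(w_l)$. The group $S_k$ acts on $(Z,\chi)$ by permuting the $w_l$ and fixing the square root.

The cohomology of $\C\setminus f^{-1}(0)$ with coefficients in the system defined by $\sqrt f$ is $H^1(\Sigma_f;\Q)$, concentrated in degree $1$. Apply the K\"unneth formula to the fibres of $Z\to U$. Taking account of the signs produced by permuting classes of odd degree, we get
$$H^d(B_n;M_k\otimes\Q)=H^{k+d}(Z;\chi)^{\sgn}.$$
By Poincar\'e duality this space is dual to $H_c^{2n+k-d}(Z;\chi)^{\sgn}$.

A point of $Z$ at which two of the $w_l$ coincide is fixed by a transposition, which acts trivially on the stalk of $\chi$. So the closed set of such points contributes nothing to the sign part of $H_c^*$, and we may remove it. The rest of $Z$ fibres over an open subset of $\C^k$, with fibres $C_n(X)$. By Lemma \ref{l:conf}, its compactly supported cohomology vanishes above degree $2k+n+1$. Finally, $2n+k-d>2k+n+1$ is equivalent to $d<n-k-1$.
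\end{proof}

\begin{proof}[Proof of Theorem \ref{t:van}(1)]
Let $d<g$. If $k>d$, apply part (2). If $k\le d$, then $d+k\le2g-2<n-1$, and Proposition \ref{p:small} applies.
\end{proof}

\subsection{The free part of the first cohomology}

\begin{proof}[End of the proof of Theorem \ref{t:H1}]
Only the rank $\rho_k$ remains to be found. For $n\ge5$ it is zero by Theorem \ref{t:van}(1). For $n=3$ it is given by the Eichler--Shimura isomorphism, and the series is the one in \cite{CCS1}.

Let $n=4$, and let $V$ be the standard two-dimensional rational representation of $B_3$. The homomorphism $B_4\to B_3$ sending $\sigma_1,\sigma_3$ to $\sigma_1$ and $\sigma_2$ to $\sigma_2$ is split. Its kernel $K$ is free of rank two, generated by $\sigma_3\sigma_1^{-1}$ and its conjugate by $\sigma_2$, and $H^1(K;\Q)\cong V$ as a $B_3$-module \cite{GL}.

Put $v=e_1+e_3$. The group $K$ acts trivially on $v$ and on $L/\Z v$, but not on $L$. So it acts by shears of the coordinate $\xi$ along $v$, not all trivial. It follows that
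$$H^0(K;M_k\otimes\Q)=\Sym^kV .$$

Filter $M_k\otimes\Q$ by the degree in $\xi$. The quotients are the modules $\Sym^jV$ for $0\le j\le k$, and $K$ acts trivially on them. In the Grothendieck group of $B_3$-modules we obtain
$$[\Sym^kV]-[H^1(K;M_k\otimes\Q)]=\sum_{j=0}^k\bigl([\Sym^jV]-[V\otimes\Sym^jV]\bigr).$$
On the right, the trivial module occurs once with each sign, for $j=0$ and $j=1$. It does not occur in $\Sym^kV$. So it is not a composition factor of $H^1(K;M_k\otimes\Q)$, and this module has no invariants. The inflation--restriction sequence gives $H^1(B_4;M_k\otimes\Q)=H^1(B_3;\Sym^kV)$, as required.
\end{proof}

\subsection{Coefficients modulo $2$}

\begin{proof}[Proof of Proposition \ref{p:mod2}]
Since $n$ is odd, the permutation module $\F_2^n$ is the direct sum of $L/2L$ and a trivial line. Hence
$$\F_2[z_1,\dots,z_n]\cong(M/2)\otimes\F_2[s_1],$$
with $s_1$ invariant of degree one. The graded dual of the left side is $W^{\otimes n}$, where $W$ has one basis element in each weight $b\ge0$ and braids permute the factors.

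By Cohen's theorem \cite{Co}, $\bigoplus_nH_*(B_n;W^{\otimes n})$ is a polynomial algebra on a homogeneous basis of the free restricted Lie algebra on $W$. A basis element of length $a$ lies in $H_{a-1}(B_a;W^{\otimes a})$. The restricted enveloping algebra is the tensor algebra on $W$. By the Poincar\'e--Birkhoff--Witt theorem and \eqref{e:pbw}, there are $c_{a,b}$ basis elements of length $a$ and weight $b$. This gives the series, the factor $1-t$ removing $\F_2[s_1]$.

Let $\tau_d$ be the number of cyclic summands of the $2$-torsion of $H^d(B_n;M_k)$. Then $\tau_0=0$. By Theorem \ref{t:van}(1) and universal coefficients, $\beta_{d,k}=\tau_d+\tau_{d+1}$ for $d<g$. The last claim follows.
\end{proof}

\section{Comparisons and questions}\label{s:last}

The same arguments apply to the mapping class group $\Mod_g$ of a closed surface. Let $H$ be the first integral cohomology of the surface.

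\begin{thm}
Let $g\ge2$. For every subgroup $\Gamma\subset\Mod_g$ of finite index, $H^d(\Gamma;\Sym^kH)$ is finite for $d<\min(g,k)$. For $k\ge2$, the group $H^1(\Mod_g;\Sym^kH)$ is given by the formula of Theorem \ref{t:H1}, with $\rho_k=0$ and with the series \eqref{e:CK} used at every prime, including $2$.
\end{thm}

\begin{proof}
We may assume that $\Gamma$ lies in the subgroup of level $3$. Then the quotient of Teichm\"uller space by $\Gamma$ is a smooth quasi-projective variety. At a curve $C$, the pairing defined by $\theta$ is the multiplication $H^0(K_C)\otimes H^0(K_C)\to H^0(K_C^2)$. A product of non-zero sections is non-zero, so $\theta$ is nondegenerate. The proof of Theorem \ref{t:van}(2) now applies without change.

For the second claim, identify $H$ with $L^*$ for $n=2g+1$. The argument of Lemma \ref{l:tors} applies to $\Mod_g$. Now use Proposition \ref{p:frob} with $G=Sp_{2g}(\Z)$, together with (iii).
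\end{proof}

Theorem \ref{t:van}(3) passes to a congruence subgroup. For $n\le6$ the bound is already attained by $B_n$.

\begin{rmk}
For $n=3,4$ this is part of Theorem \ref{t:H1}. For $n=5,6$ we claim that $H^2(B_n;M_{10})$ is infinite.

Let $\mathbb V$ be the tenth symmetric power of the standard local system on the moduli stack $\mathcal A_2$. Petersen's computation \cite[Thm.~2.1]{Pe} gives $\dim H^3(\mathcal A_2;\mathbb V)=1$, as there are no cusp forms of weight $14$ for $SL_2(\Z)$ or of weight $\Sym^{10}\otimes\det^3$ for $Sp_4(\Z)$. The complement of $\mathcal M_2$ in $\mathcal A_2$ is the smooth divisor $\Delta$ of products of elliptic curves. By the K\"unneth formula, $H^1(\Delta;\mathbb V)=H^1(SL_2(\Z);\Sym^{10}\Q^2)$, which has dimension $3$. The Gysin sequence
$$H^2(\mathcal M_2;\mathbb V)\to H^1(\Delta;\mathbb V)\to H^3(\mathcal A_2;\mathbb V)$$
shows that $H^2(\Mod_2;\mathbb V)\ne0$.

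The group $B_5$ is a central extension, by $\Z$, of a subgroup of index $6$ in $\Mod_2$. The extension splits over a subgroup of finite index, since $\Z$ injects into the abelianization of $B_5$. So the pullback to $H^2(B_5;M_{10}\otimes\Q)$ is injective. It factors through $H^2(B_6;M_{10}\otimes\Q)$, because the lattice $L$ for $B_6$ splits over $B_5$ as $L'\oplus\Z v$. This proves the claim.
\end{rmk}

Three problems remain open. We do not know whether $B_n$ itself has non-zero rational cohomology in degree $g$, for some $k\ge1$, when $n\ge7$. We have not determined the ranks in degrees $d\ge g$, apart from degree one and the vanishing in Proposition \ref{p:small}. Finally, the torsion in degrees $d\ge2$ is not determined beyond Proposition \ref{p:mod2}.

The last problem involves the congruence subgroups in an essential way. Let $G_p=B_n/B_n[p]$. By the normal basis theorem, the fraction field of $M/p$ is the regular representation of $G_p$ over the invariant subfield. Localization and Shapiro's lemma then show that the rank of $H^d(B_n;M/p)$, as a module over $(M/p)^{B_n}$, is $\dim H^d(B_n[p];\F_p)$. So a computation for all $k$ in all degrees would also yield the mod $p$ Betti numbers of every $B_n[p]$.

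\begin{thebibliography}{BDPW}

\bibitem[AC]{AC} N.~A'Campo, \emph{Tresses, monodromie et le groupe symplectique}, Comment. Math. Helv. \textbf{54} (1979), 318--327.

\bibitem[Be]{Be} D.~J.~Benson, \emph{Polynomial invariants of finite groups}, London Math. Soc. Lecture Note Ser. 190, Cambridge Univ. Press, 1993.

\bibitem[BDPW]{BDPW} J.~Bergstr\"om, A.~Diaconu, D.~Petersen and C.~Westerland, \emph{Hyperelliptic curves, the scanning map, and moments of families of quadratic $L$-functions}, arXiv:2302.07664.

\bibitem[CCS1]{CCS1} F.~Callegaro, F.~R.~Cohen and M.~Salvetti, \emph{The cohomology of the braid group $B_3$ and of $SL_2(\Z)$ with coefficients in a geometric representation}, arXiv:1204.5390.

\bibitem[CCS2]{CCS2} F.~Callegaro, F.~R.~Cohen and M.~Salvetti, \emph{Cohomology of braids, principal congruence subgroups and geometric representations}, arXiv:1207.5652.

\bibitem[CS]{CS} F.~Callegaro and M.~Salvetti, \emph{Homology of the family of hyperelliptic curves}, arXiv:1708.00207.

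\bibitem[Ch]{Chen} W.~Chen, \emph{Homology of braid groups, the Burau representation, and points on superelliptic curves over finite fields}, Israel J. Math. \textbf{220} (2017).

\bibitem[Co]{Co} F.~R.~Cohen, \emph{The homology of $\mathcal C_{n+1}$-spaces, $n\ge0$}, in: The homology of iterated loop spaces, Lecture Notes in Math. 533, Springer, 1976.

\bibitem[CP]{CP} F.~R.~Cohen and J.~Pakianathan, \emph{The stable braid group and the determinant of the Burau representation}, arXiv:math/0509577.

\bibitem[FC]{FC} G.~Faltings and C.-L.~Chai, \emph{Degeneration of abelian varieties}, Springer, 1990.

\bibitem[Fr]{Fr} E.~Freitag, \emph{Singular modular forms and theta relations}, Lecture Notes in Math. 1487, Springer, 1991.

\bibitem[Ge]{Ge} E.~Getzler, \emph{Resolving mixed Hodge modules on configuration spaces}, Duke Math. J. \textbf{96} (1999), 175--203.

\bibitem[GL]{GL} E.~A.~Gorin and V.~Ya.~Lin, \emph{Algebraic equations with continuous coefficients and some problems of the algebraic theory of braids}, Mat. Sb. \textbf{78} (1969), 579--610.

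\bibitem[Gr]{Gr} M.~Green, \emph{The Eisenbud--Koh--Stillman conjecture on linear syzygies}, Invent. Math. \textbf{136} (1999), 411--418.

\bibitem[Ke]{Ke} G.~Kemper, \emph{Calculating invariant rings of finite groups over arbitrary fields}, J. Symbolic Comput. \textbf{21} (1996), 351--366.

\bibitem[MPPR]{MPPR} J.~Miller, P.~Patzt, D.~Petersen and O.~Randal-Williams, \emph{Uniform twisted homological stability}, arXiv:2402.00354.

\bibitem[No]{No} M.~V.~Nori, \emph{Algebraic cycles and Hodge theoretic connectivity}, Invent. Math. \textbf{111} (1993), 349--373.

\bibitem[PS]{PS} C.~Peters and J.~Steenbrink, \emph{Mixed Hodge structures}, Springer, 2008.

\bibitem[Pe]{Pe} D.~Petersen, \emph{Cohomology of local systems on the moduli of principally polarized abelian surfaces}, arXiv:1310.2508.

\bibitem[Sa]{Sa} M.~Saito, \emph{Mixed Hodge modules}, Publ. Res. Inst. Math. Sci. \textbf{26} (1990), 221--333.

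\bibitem[St]{St} R.~Steinberg, \emph{On Dickson's theorem on invariants}, J. Fac. Sci. Univ. Tokyo Sect. IA Math. \textbf{34} (1987), 699--707.

\end{thebibliography}

\end{document}
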